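# Degree growth on compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a dominant polynomial self-map of $\mathbb C^k$ with first dynamical degree $\lambda_1>1$. We prove that, on every sufficiently large ball, the maximum of $\log\|f^n\|$ is $\lambda_1^{n+o(n)}$. We assume nothing about the behaviour of $f$ at infinity, its other dynamical degrees, or its coefficients. As a consequence, the degrees of the iterates of a polynomial contraction cannot grow exponentially, in any dimension. We deduce this from a theorem on dominant meromorphic self-maps of compact Kähler manifolds: the first dynamical degree, when it is greater than one, can be computed on a fixed compact set avoiding any prescribed closed polar set. In particular, the Julia set of such a map is never polar. We close with examples delimiting these results.

*Mathematics Subject Classification.* Primary 32H50; Secondary 37F80, 32U40.

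*Key words and phrases.* Dynamical degree, polynomial maps, contractions, escape rate, polar sets, Julia set.

## 1. Introduction

Let $f$ be a dominant polynomial self-map of $\mathbb C^k$. The growth of its iterates can be measured algebraically by the *first dynamical degree*
$$\lambda_1(f)=\lim_{n\to\infty}(\deg f^n)^{1/n},$$
and analytically by the numbers
$$M_n(R)=\max_{\|z\|\le R}\log^+\|f^n(z)\|.$$
For fixed $n$ we have $M_n(R)\sim\deg(f^n)\log R$ as $R\to\infty$. In dynamics, however, $R$ is fixed and $n$ tends to infinity. It is easy to see that $\lambda_1(f)$ bounds the exponential growth rate of $M_n(R)$ from above. The problem is whether it also bounds it from below. A priori, the terms of high degree in $f^n$ might have coefficients so small that no fixed ball ever detects them.

This does happen when the degrees grow slowly. We call $f$ a *contraction* if its iterates converge to a point, uniformly on compact sets. The following result answered a question of Ornea and Verbitsky.

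**Theorem 1.1.** (Korshunov, 2026 [K]) *The iterates of a contracting polynomial automorphism of $\mathbb C^2$ have bounded degree. For every $k\ge3$ there is a contracting polynomial automorphism $f$ of $\mathbb C^k$ with $\deg f^n=n+1$.*

This leaves open whether a contraction in dimension $k\ge3$ can have exponential degree growth. The argument in dimension two uses the Friedland–Milnor classification [FM] and the entropy of Hénon maps, and it does not extend (see Example 7.1).

The usual way to bound $M_n(R)$ from below is to construct a non-trivial Green function. This was done by Sibony [S] for algebraically stable maps (see also [GS]), and by Favre and Jonsson [FJ] for plane maps of small topological degree. These constructions need a compactification adapted to $f$, and none is known in general when $k\ge3$. We solve the problem with no restriction on the map.

**Theorem 1.2.** *Let $f$ be a dominant polynomial self-map of $\mathbb C^k$ with $\lambda_1(f)>1$. Then there is $R_0>0$ such that, for every $R\ge R_0$:*

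(i) *$\lim_{n\to\infty}M_n(R)^{1/n}=\lambda_1(f)$;*

(ii) *if $1<\theta<\lambda_1(f)$, the set $\{\|z\|\le R:\ \|f^n(z)\|>\exp(\theta^n)\}$ has Lebesgue measure at least $n^{-2k}$ for all large $n$.*

**Corollary 1.3.** *Let $f$ be a dominant polynomial self-map of $\mathbb C^k$ whose iterates are locally uniformly bounded. Then all the dynamical degrees of $f$ are equal to $1$; in particular $f$ is birational. This applies to contractions, and to polynomial automorphisms belonging to a compact torus acting holomorphically on $\mathbb C^k$.*

Theorem 1.2 says that exponential degree growth cannot be confined to the vicinity of the hyperplane at infinity. In this form it holds for arbitrary meromorphic maps, and for sets much larger than hypersurfaces. Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $k$, and put $\Delta u=(dd^cu\wedge\omega^{k-1})/\omega^k$.

**Definition 1.1.** A compact set $F\subset X$ of measure zero is *polar* if there is a smooth function $u$ on $X\setminus F$ such that $\Delta u\ge-1$ and $u(x)\to-\infty$ as $x$ approaches $F$.

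Proper analytic subsets are polar, and so is every compact set of zero capacity (see Remark 4.1).

**Theorem 1.4.** *Let $f$ be a dominant meromorphic self-map of $X$ with $\lambda_1(f)>1$, and let $F\subset X$ be polar. Then there is a compact set $K\subset X\setminus F$ such that*
$$\lim_{n\to\infty}\left(\int_K(f^n)^*\omega\wedge\omega^{k-1}\right)^{1/n}=\lambda_1(f).$$

**Definition 1.2.** We denote by $J_1(f)$ the set of points of $X$ all of whose neighbourhoods $W$ satisfy
$$\limsup_{n\to\infty}\left(\int_W(f^n)^*\omega\wedge\omega^{k-1}\right)^{1/n}=\lambda_1(f).$$

When $\lambda_1(f)>1$, this closed set is contained in the Julia set of $f$, because a normal family of holomorphic maps has locally bounded derivatives.

**Corollary 1.5.** *If $\lambda_1(f)>1$, then $J_1(f)$ is not polar. In particular, it is not contained in any proper analytic subset of $X$.*

For algebraically stable maps of $\mathbb P^k$ and analytic $F$, Theorem 1.4 follows from the fact that the Green current gives no mass to hypersurfaces [S]. Green currents have also been constructed for large classes of surface maps [DF], [DDG], [DR]. A general map, however, has no algebraically stable model [F], and its dynamical degree may be transcendental [BDJ].

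Our algebraic tool is Xie's recursive inequality [X], which relates the pull-backs of a Kähler class by three iterates of $f$. The result closest to ours is an arithmetic application of it, by Matsuzawa and Xie [MX]: a map defined over $\overline{\mathbb Q}$ has orbits whose global height grows at a rate arbitrarily close to $\lambda_1(f)$. We work at the archimedean place alone, so there is no product formula. Instead we cut off with an exhaustion function, as in Nevanlinna theory on parabolic manifolds [GK]. This produces proximity terms, which may be as large as the main terms. The new point is a cut-off function whose Laplacian compares a measure with its image under $f$. With this choice the proximity terms telescope.

We collect the results we need in Section 2. In Section 3 we put Xie's inequality in analytic form, and in Section 4 we build the cut-off functions. Section 5 contains the proofs of Theorem 1.4 and Corollary 1.5, and Section 6 those of Theorem 1.2 and Corollary 1.3. The last section discusses the limits of the statements.

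## 2. Preliminaries

We normalize $\omega$ so that $dV=\omega^k$ is a probability measure. Since $\omega$ is closed, $\Delta$ is self-adjoint with respect to $dV$.

If $g$ is a dominant meromorphic self-map of $X$, then $g^*\omega$ is a positive form with integrable coefficients, smooth on a Zariski open set. It is the push-forward of a smooth form on a desingularization of the graph of $g$. For $0\le j\le k$ we put
$$\deg_j(g)=\int(g^*\omega)^j\wedge\omega^{k-j},$$
where we integrate over the set on which $g$ is holomorphic.

**Theorem 2.1.** (Dinh–Sibony [DS]) *There is a constant $C$, depending only on $(X,\omega)$, with the following property. If $g$ is a dominant meromorphic self-map of $X$, $\Omega$ is a Zariski open set on which $g$ is a local biholomorphism, and $S$ is a positive closed $(j,j)$-current on $X$, then*
$$\int_\Omega g^*S\wedge\omega^{k-j}\le C\deg_j(g)\int_XS\wedge\omega^{k-j}.$$

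It follows that the *dynamical degrees* $\lambda_j=\lim_n\deg_j(f^n)^{1/n}$ exist. We have $\lambda_0=1$, and $\lambda_k$ is the topological degree of $f$. By the Khovanskii–Teissier–Gromov inequalities [G], the ratios $\mu_j=\lambda_j/\lambda_{j-1}$ satisfy
$$\mu_1\ge\mu_2\ge\dots\ge\mu_k.$$
In particular $1\le\lambda_j\le\lambda_1^j$ for every $j$. We set $\mu_{k+1}=0$.

We also need the Kähler version of Siu's bigness criterion.

**Theorem 2.2.** (Popovici [P]) *Let $\alpha$ and $\beta$ be nef $(1,1)$-classes on a compact Kähler manifold of dimension $k$. If $\alpha^k>k\,\alpha^{k-1}\cdot\beta$, then $\alpha-\beta$ contains a positive closed current.*

From now on $f$ is a dominant meromorphic self-map of $X$ with $\lambda:=\lambda_1>1$. We write
$$\omega_n=(f^n)^*\omega,\qquad t_n=\frac{\omega_n\wedge\omega^{k-1}}{\omega^k},\qquad d_n=\int_Xt_n\,dV=\deg_1(f^n).$$
Let $l\in\{1,\dots,k\}$ be the largest index with $\mu_l=\lambda$. We fix once and for all a number $c$ such that
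$$\max\left\{1,\sqrt{\lambda\mu_{l+1}}\right\}<c<\lambda.\tag{1}$$

## 3. Inequalities between iterates

We first turn an inequality between cohomology classes into a sequence of differential inequalities.

**Definition 3.1.** A *chain* is a sequence $(p_n)_{n\ge0}$ of non-negative integrable functions on $X$ such that $p_{n+1}=p_n\circ f$ almost everywhere.

Let $0=r_0<r_1<\dots<r_h$ be integers. Let $Y$ be a Kähler desingularization of the graph of $x\mapsto(f^{r_1}(x),\dots,f^{r_h}(x))$, with projections $\mathrm{pr}_i\colon Y\to X$. Thus $\mathrm{pr}_0$ is bimeromorphic and $\mathrm{pr}_i=f^{r_i}\circ\mathrm{pr}_0$.

**Lemma 3.1.** *Let $P$ and $Q$ be linear combinations of the forms $\mathrm{pr}_i^*\omega$ with non-negative coefficients, and write $P-Q=\sum_i\gamma_i\,\mathrm{pr}_i^*\omega$. If*
$$\int_YP^k>k\int_YP^{k-1}\wedge Q,$$
*then there is a chain $(p_n)$ such that*
$$\Delta p_n\le\sum_i\gamma_i\,t_{n+r_i}$$
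*as distributions on $X$, for every $n\ge0$.*

*Proof.* The forms $P$ and $Q$ are smooth, closed and semipositive, so their classes are nef. By Theorem 2.2 and the $\partial\bar\partial$-lemma, there is a quasi-plurisubharmonic function $\varphi\le0$ on $Y$ with $P-Q+dd^c\varphi\ge0$.

The meromorphic map $G_n=\mathrm{pr}_0^{-1}\circ f^n$ from $X$ to $Y$ is dominant, and $\mathrm{pr}_i\circ G_n=f^{n+r_i}$. Put $p_n=-\varphi\circ G_n$. Then $p_n\ge0$ and $p_{n+1}=p_n\circ f$ almost everywhere.

Choose a modification $\tau\colon Z\to X$, with $Z$ smooth, such that $G=G_n\circ\tau$ is holomorphic. Since $G$ is surjective, $\varphi\circ G$ is quasi-plurisubharmonic and not identically $-\infty$. Hence it is integrable, and
$$dd^c(-\varphi\circ G)\le G^*(P-Q).$$
Pushing forward by $\tau$, we find that $p_n$ is integrable and that $dd^cp_n\le\sum_i\gamma_i\,\omega_{n+r_i}$. It remains to wedge with $\omega^{k-1}$. $\square$

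**Corollary 3.2.** *Let $L=kd_1+1$. There is a chain $(q_n)$ such that $\Delta q_n\le Lt_n-t_{n+1}$ for every $n\ge0$.*

*Proof.* Take $r_1=1$, $P=L\,\mathrm{pr}_0^*\omega$ and $Q=\mathrm{pr}_1^*\omega$ in Lemma 3.1. $\square$

The cohomological content of the next statement, and the computation proving it, are due to Xie [X] in the projective case. We give the proof in the form we need.

**Proposition 3.3.** *Let $0<a<\lambda$. For every sufficiently large $m$ there is a chain $(p_n)$ such that*
$$\Delta p_n\le t_{n+2m}-a^mt_{n+m}+c^{2m}t_n\tag{2}$$
*for every $n\ge0$.*

*Proof.* Put $b=c^2$. We apply Lemma 3.1 with $r_1=m$, $r_2=2m$, and
$$P=\mathrm{pr}_2^*\omega+b^m\,\mathrm{pr}_0^*\omega,\qquad Q=a^m\,\mathrm{pr}_1^*\omega.$$
All the terms in the expansion of $P^k$ are non-negative. Therefore, as $m\to\infty$,
$$\int_YP^k\ge b^{m(k-l)}\deg_l(f^{2m})=\left(\lambda_l^2\,b^{k-l}+o(1)\right)^m.\tag{3}$$

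For $0\le j\le k-1$, the form $S=\omega_m^j\wedge\omega$ is the push-forward of a smooth closed positive form on $Y$. It is therefore a positive closed current, of mass $\deg_j(f^m)$. On a Zariski open set we have $(f^m)^*S=\omega_{2m}^j\wedge\omega_m$. Hence Theorem 2.1 gives
$$\int\omega_{2m}^j\wedge\omega_m\wedge\omega^{k-1-j}\le C\deg_j(f^m)\deg_{j+1}(f^m).$$
Setting $e_j=\lambda_j\lambda_{j+1}b^{k-1-j}$ and expanding $P^{k-1}$, we obtain
$$k\int_YP^{k-1}\wedge Q\le\left(a\max_{0\le j\le k-1}e_j+o(1)\right)^m.\tag{4}$$

We have $e_{j+1}/e_j=\mu_{j+1}\mu_{j+2}/b$. By (1), this ratio equals $\lambda^2/b>1$ if $j\le l-2$, and is at most $\lambda\mu_{l+1}/b<1$ if $j\ge l-1$. So the maximum in (4) is
$$e_{l-1}=\lambda_l^2\,b^{k-l}/\lambda.$$
Since $a<\lambda$, the estimates (3) and (4) give the hypothesis of Lemma 3.1 for large $m$. $\square$

## 4. Polar sets and cut-off functions

**Remark 4.1.** The hyperplane at infinity of $\mathbb P^k$ is polar: on $\mathbb C^k$ take $u=-\varepsilon\log(1+\|z\|^2)$, with $\varepsilon>0$ small. This is the only case needed for Theorem 1.2.

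More generally, let $F\subset X$ be a compact set of zero Newtonian capacity (logarithmic capacity if $k=1$). Then $X\setminus F$ is a parabolic Riemannian manifold. It therefore carries an Evans potential, that is, a function harmonic outside a compact set and tending to $+\infty$ at infinity (see [HN]). After smoothing it on a compact set, we can take for $u$ a small negative multiple of it. This covers proper analytic subsets and their compact subsets.

Let $F$ be polar. Since $F$ is closed and has measure zero, there is a small ball, relatively compact in $X\setminus F$, which $f$ maps biholomorphically onto an open subset of $X\setminus F$. Let $\sigma\,dV$ be a smooth probability measure compactly supported in this ball, and let $\sigma'\,dV$ be its image under $f$. Both $\sigma$ and $\sigma'$ are smooth, with compact support in $X\setminus F$.

**Lemma 4.2.** *There are $s_0>0$ and smooth functions $\chi_s\ge0$, defined for $s\ge s_0$ and compactly supported in $X\setminus F$, such that:*

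(i) *$\Delta\chi_s\ge\sigma'-c\sigma$ on $X$;*

(ii) *the functions $\chi_s/s$ are uniformly bounded, and tend to $1$ locally uniformly on $X\setminus F$ as $s\to\infty$.*

*Proof.* Let $u$ be as in Definition 1.1. The function $(c-1)+\sigma'-c\sigma$ has zero integral, so it equals $\Delta h$ for some smooth function $h$ on $X$. Put $w=(c-1)u+h$. Then $w$ is bounded above, tends to $-\infty$ at $F$, and satisfies $\Delta w\ge\sigma'-c\sigma$ on $X\setminus F$.

Let $\psi$ be a smooth convex function on $\mathbb R$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. Put $\chi_s=\psi(w+s)$, extended by zero across $F$. Property (ii) is clear. By convexity,
$$\Delta\chi_s\ge\psi'(w+s)\,\Delta w\ge\psi'(w+s)\,(\sigma'-c\sigma).$$
This gives (i) as soon as $w+s\ge1$ on the supports of $\sigma$ and $\sigma'$. $\square$

**Lemma 4.3.** *Let $(p_n)$ be a chain with $\Delta p_n\le g_n$, where the $g_n$ are integrable functions. Put $\pi_n=\int p_n\sigma\,dV$. Then, for $s\ge s_0$ and $n\ge0$,*
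$$\pi_{n+1}-c\,\pi_n\le\int_X\chi_s\,g_n\,dV.$$

*Proof.* By the definition of $\sigma'$,
$$\int p_n\sigma'\,dV=\int(p_n\circ f)\,\sigma\,dV=\pi_{n+1}.$$
Since $p_n\ge0$ and $\chi_s\ge0$, Lemma 4.2 (i) gives
$$\pi_{n+1}-c\,\pi_n\le\int p_n\,\Delta\chi_s\,dV=\langle\Delta p_n,\chi_s\rangle\le\int\chi_s\,g_n\,dV.\qquad\square$$

## 5. Growth outside a polar set

For $s\ge s_0$ we put
$$T_n=\int_X\chi_s\,t_n\,dV,\qquad U_n=\sum_{i=0}^nc^{n-i}T_i,\qquad D_n=\sum_{i=0}^nc^{n-i}d_i,$$
and $U_{-1}=0$. The numbers $T_n$ and $U_n$ depend on $s$. For $n\ge0$ we have $U_n>0$ and $U_n=cU_{n-1}+T_n$. Since $c<\lambda$, we have $D_n^{1/n}\to\lambda$. By Lemma 4.2 (ii) and dominated convergence,
$$\lim_{s\to\infty}U_n/s=D_n\qquad\text{for each fixed }n.\tag{5}$$

**Definition 5.1.** A pair $(a,m)$, with $c<a<\lambda$ and $m$ a positive integer, is *admissible* if $c^m+1\le a^m/2$ and there is a chain satisfying (2).

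By Proposition 3.3, for each $a\in(c,\lambda)$ the pair $(a,m)$ is admissible for all large $m$. For every admissible pair we fix a chain $(p_n)$ satisfying (2), and we put $\pi_n=\int p_n\sigma\,dV$. These numbers do not depend on $s$.

**Lemma 5.1.** *Let $(a,m)$ be admissible, and put $E=c\,(\pi_0+a^mU_{m-1})$. Then*
$$U_{n+2m}\ge a^mU_{n+m}-c^{2m}U_n-Ec^n\tag{6}$$
*for every $n\ge0$. Moreover, suppose that*
$$U_{n+m}\ge\max\{c^mU_n,\;Ec^n\}\tag{7}$$
*holds for at least one $n$ in each residue class modulo $m$. Then $U_{n+m}\ge\frac12a^mU_n$ for all large $n$.*

*Proof.* By Lemma 4.3,
$$\pi_{i+1}-c\,\pi_i\le T_{i+2m}-a^mT_{i+m}+c^{2m}T_i.$$
Multiply by $c^{n-i}$ and sum over $0\le i\le n$. The left-hand side becomes $\pi_{n+1}-c^{n+1}\pi_0$, which is at least $-c^{n+1}\pi_0$. On the right-hand side we use the identity
$$\sum_{i=0}^nc^{n-i}T_{i+r}=U_{n+r}-c^{n+1}U_{r-1}.$$
We obtain
$$-c^{n+1}\pi_0\le U_{n+2m}-a^mU_{n+m}+c^{2m}U_n+c^{n+1}\left(a^mU_{m-1}-U_{2m-1}\right),$$
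which implies (6).

If (7) holds for $n$, then (6) gives
$$U_{n+2m}\ge(a^m-c^m-1)\,U_{n+m}\ge\tfrac12a^m\,U_{n+m}.$$
In particular $U_{n+2m}\ge c^mU_{n+m}\ge Ec^{n+m}$, so (7) holds for $n+m$. The second assertion follows by induction. $\square$

**Remark 5.2.** Let $(x_n)$ be a positive sequence with $\liminf x_n^{1/n}>c$, and fix $m\ge1$ and $E'>0$. Then each residue class modulo $m$ contains some $n$ with
$$x_{n+m}>\max\{c^mx_n,\;E'c^n\}.$$
Indeed, $x_{n+m}>E'c^n$ for all large $n$. If we had $x_{n+m}\le c^mx_n$ for all large $n$ in the class, then $x_n=O(c^n)$ along that class, which is impossible.

We use Lemma 5.1 twice: first to choose $s$, and then, with $s$ fixed, to reach the exact growth rate.

**Proposition 5.3.** *Let $(a,m)$ be admissible. For every sufficiently large $s$:*

(i) *$U_{n+m}\ge\frac12a^mU_n$ for all large $n$;*

(ii) *$\lim_{n\to\infty}U_n^{1/n}=\lambda$.*

*Proof.* By Remark 5.2, we can choose in each residue class modulo $m$ an index $n$ such that
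$$D_{n+m}>\max\{c^mD_n,\;a^mD_{m-1}\,c^{n+1}\}.$$
By (5), we have $E/s\to c\,a^mD_{m-1}$ as $s\to\infty$. So these $m$ indices satisfy (7) when $s$ is large, and Lemma 5.1 gives (i).

Fix such an $s$. By (i),
$$\liminf_{n\to\infty}U_n^{1/n}\ge 2^{-1/m}a>c.$$
Let $(a',m')$ be any admissible pair. Remark 5.2, now applied to $(U_n)$, shows that the hypothesis (7) for the pair $(a',m')$ is satisfied in each residue class modulo $m'$. Lemma 5.1 then gives
$$\liminf_{n\to\infty}U_n^{1/n}\ge2^{-1/m'}a'.$$
Letting $m'\to\infty$, and then $a'\to\lambda$, we get $\liminf U_n^{1/n}\ge\lambda$. The opposite bound follows from $U_n\le(\max\chi_s)\,D_n$. $\square$

It remains to pass from the sums $U_n$ to the individual terms $T_n$.

**Proposition 5.4.** *There is $\eta>0$ such that, for every sufficiently large $s$, we have $T_n\ge\eta\,U_n$ for all large $n$.*

*Proof.* Fix an admissible pair $(a,m)$, and let $L$ and $(q_n)$ be as in Corollary 3.2. Since $c^m<a^m/2$, we can choose $\eta>0$ such that
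$$(3L)^m\eta<1,\qquad c^m\left(1-(3L)^m\eta\right)^{-m}<\tfrac12a^m.\tag{8}$$
Take $s$ so large that Proposition 5.3 applies and $\chi_{s_0}\le\eta\,\chi_s$. The latter is possible by Lemma 4.2 (ii).

Put $\kappa_n=\int q_n\sigma\,dV\ge0$. Lemma 4.3, used with $\chi_{s_0}$, gives $\kappa_{n+1}\le c\,\kappa_n+\eta LT_n$. Hence
$$\kappa_n\le c^n\kappa_0+\eta L\,U_{n-1}.$$
The same lemma, used with $\chi_s$, gives
$$T_{n+1}\le LT_n+c\,\kappa_n\le LT_n+c^{n+1}\kappa_0+\eta L\,U_n.$$
By Proposition 5.3 (ii), we have $c^{n+1}\kappa_0\le\eta LU_n$ for large $n$. Since $U_{n+1}\ge U_n$, the ratios $\rho_n=T_n/U_n$ satisfy
$$\rho_{n+1}\le L(\rho_n+2\eta)$$
for all large $n$.

Suppose that $\rho_n<\eta$ for some large $n$. By induction, $\rho_{n+i}\le(3L)^i\eta$ for $1\le i\le m$. Since $U_{j+1}=cU_j/(1-\rho_{j+1})$, condition (8) gives $U_{n+m}<\frac12a^mU_n$. This contradicts Proposition 5.3 (i). $\square$

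*Proof of Theorem 1.4.* Fix $s$ so large that Propositions 5.3 and 5.4 apply, and let $K$ be the support of $\chi_s$. For large $n$,
$$\frac{\eta\,U_n}{\max\chi_s}\le\int_Kt_n\,dV\le d_n.$$
The $n$-th roots of both outer terms tend to $\lambda$. $\square$

*Proof of Corollary 1.5.* Suppose that $J_1(f)$ is contained in a polar set $F$, and let $K$ be given by Theorem 1.4. By Definition 1.2 and compactness, $K$ is covered by finitely many open sets $W$ with $\limsup\left(\int_Wt_n\,dV\right)^{1/n}<\lambda$. This contradicts Theorem 1.4. The last assertion follows from Remark 4.1. $\square$

## 6. Polynomial maps

Let $f$ be a dominant polynomial self-map of $\mathbb C^k$. We regard it as a meromorphic self-map of $X=\mathbb P^k$, with the Fubini–Study form, so that $d_n=\deg f^n$. With the usual normalization of $d^c$, we have $t_n=\Delta v_n$ on $\mathbb C^k$, where
$$v_n=\tfrac12\log\left(1+\|f^n\|^2\right).$$
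We write $B_R$ for the closed ball of radius $R$ centred at the origin.

*Proof of Theorem 1.2.* (i) Given $\varepsilon>0$, choose $m$ with $d_m\le(\lambda+\varepsilon)^m$. There is a constant $C_m$ such that $v_m\le d_mv_0+C_m$ on $\mathbb C^k$. Composing with $f^n$ gives $v_{n+m}\le d_mv_n+C_m$. Hence $\limsup M_n(R)^{1/n}\le\lambda$ for every $R$.

For the lower bound, apply Theorem 1.4 with $F$ the hyperplane at infinity. Let $\zeta\ge0$ be a smooth function equal to $1$ on $K$ and supported in some ball $B_{R_1}$. Then
$$\int_Kt_n\,dV\le\int\zeta\,\Delta v_n\,dV=\int v_n\,\Delta\zeta\,dV\le C\left(M_n(R_1)+1\right),$$
with $C$ independent of $n$. This proves (i) for all $R\ge R_1$. We set $R_0=2R_1$.

(ii) It suffices to treat $R=R_0$. The function $w_n=\left(\log\|f^n\|-\theta^n\right)^+$ is plurisubharmonic. By (i), its maxima on $B_{R_1}$ and on $B_{2R_1}$ are both $\lambda^{n+o(n)}$.

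Suppose that $\{w_n>0\}\cap B_{2R_1}$ has measure less than $n^{-2k}$. Let $r$ be the radius of a ball of volume $2n^{-2k}$, so that $r=C_k/n$ with $C_k$ depending only on $k$. The sub-mean value inequality on balls of radius $r$ gives
$$\max_{B_t}w_n\le\tfrac12\max_{B_{t+r}}w_n\qquad\text{whenever }t+r\le2R_1.$$
Iterating, we get
$$\max_{B_{R_1}}w_n\le2^{-\lfloor nR_1/C_k\rfloor}\max_{B_{2R_1}}w_n,$$
which is impossible for large $n$. $\square$

*Proof of Corollary 1.3.* The sequence $M_n(R)$ is bounded for every $R$, so $\lambda_1(f)=1$ by Theorem 1.2. Since $1\le\lambda_j\le\lambda_1^j$, all the dynamical degrees equal $1$. In particular the topological degree $\lambda_k$ is $1$, that is, $f$ is birational. $\square$

**Remark 6.1.** The same proof gives $\lambda_1(f)=1$ as soon as $M_n(R)$ grows subexponentially for every $R$.

## 7. Examples

Our first example shows that exponential degree growth need not produce any recurrence in $\mathbb C^k$, in contrast with the case of plane automorphisms.

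**Example 7.1.** The automorphism $f(x,y,z)=(x^2-y,\;x,\;z+1)$ of $\mathbb C^3$ has $\lambda_1(f)=2$. Every orbit leaves every compact set, so $f$ has no periodic point and no invariant probability measure in $\mathbb C^3$.

Only the exponential part of the degree growth has to be visible on compact sets.

**Example 7.2.** Korshunov [K] shows that
$$f(x,y,z)=\left(\alpha(y+xz),\;\beta x,\;\gamma z\right),\qquad0<\alpha,\beta,\gamma<\tfrac12,$$
is a contraction with $d_n=n+1$. Here $\int_Kt_n\,dV\to0$ for every compact set $K\subset\mathbb C^3$, although the total mass $d_n$ is unbounded.

Polarity cannot be replaced by a bound on the Hausdorff dimension slightly above that of a hypersurface.

**Example 7.3.** Let $p(z)=z^2+\xi$, with Julia set $J$, and let $f=p\times\mathrm{id}$ act on $\mathbb P^1\times\mathbb P^{k-1}$. Then $\lambda_1(f)=2$. The iterates form a normal family outside $F=J\times\mathbb P^{k-1}$, so Theorem 1.4 fails for this set. The Hausdorff dimension of $F$ tends to $2k-2$ as $\xi\to\infty$.

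The statement does not extend as it stands to the higher dynamical degrees.

**Example 7.4.** The map $f(z,w)=(z^2,2w)$ of $\mathbb P^1\times\mathbb P^1$ has $\lambda_1=\lambda_2=2$. If $K$ is a compact set disjoint from $\{w=0\}\cup\{w=\infty\}$, then
$$\int_K\omega_n^2=O(2^n\cdot4^{-n}),$$
which tends to zero.

**Remark 7.5.** The sets in Theorem 1.2 (ii) depend on $n$. Our argument does not show that a single orbit satisfies $(\log\|f^n(z)\|)^{1/n}\to\lambda_1(f)$, and we leave this question open.
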